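\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the PDE for the joint law of a diffusion
and its running maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a diffusion $X$ in $\R^d$ and the running maximum $M$ of its first
coordinate. Coutin and Pontier proved that the density of $(M_t,X_t)$ solves a
weak Fokker--Planck equation with a boundary term, under a hypothesis on its
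behaviour near the boundary $\{m=x^1\}$. We obtain the boundary term from
It\^o's formula for one explicit test function. We then give a short proof that
the hypothesis always holds under their assumptions on the coefficients. They
had checked it for the identity diffusion matrix and for $d=1$, and had left the
general case open.
\end{abstract}

\noindent\textbf{Keywords:} running maximum, joint density, Fokker--Planck
equation, parametrix.

\noindent\textbf{Mathematics Subject Classification:} Primary 60J60; Secondary
60G70, 60H10.

\section{Introduction}

This paper gives a simple derivation of the equation satisfied by the law of
$V_t=(M_t,X_t)$, where $X$ is a $d$-dimensional diffusion and
$M_t=\sup_{s\le t}X^1_s$. The equation is due to Coutin and Pontier \cite{CP23},
and their argument has two parts. First, under a hypothesis on the density $p_V$
of $V_t$, they compute $\E\int_0^t\Psi(V_s)\,dM_s$. To do so they expand
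$M_{t+h}-M_t$ for small $h$, compare it with a Brownian maximum, and integrate
the resulting right derivative. Second, they check the hypothesis when the
diffusion matrix is the identity. This uses Girsanov's theorem, Malliavin
calculus and a series of Gaussian integrals over half-lines. Lamperti's
transformation then covers dimension one.

We simplify both parts. In the first, we let a space scale go to zero rather
than a time step: It\^o's formula for $\eps e^{-(m-x^1)/\eps}\Psi(m,x)$ and
dominated convergence are enough. In the second, we use It\^o's formula for
another explicit function, built by the method of images, and the semigroup
property of Gaussian densities. This treats all dimensions and variable
diffusion matrices at once, so it also settles the open problem stated in the
conclusion of \cite{CP23}. No result of \cite{CP19,CP23}, and no estimate from
the theory of parabolic equations, is used.

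The existence of $p_V$ was proved in \cite{CP19}, and uniqueness for the
equation, with identity diffusion matrix, in \cite{CHP}. Forward equations for a
real process and its running extremum appear in \cite{FPZ,HMR}. Our first
argument is a smooth form of a classical idea: $2(M-M_0)$ is the local time of
$M-X^1$ at zero, and local time is an occupation density
\cite[Chapter VI]{RY}. Our second argument is Levi's parametrix method
\cite{Fr}, in the probabilistic form of Bass and Perkins \cite{BP}. The closest
earlier work is that of Frikha and Li \cite{FL}. They apply this method to a
one-dimensional diffusion and its maximum, and obtain a series for the density
and Gaussian bounds. The use of a kernel with a singular and a regular part, and
of test functions with $\partial_m=0$ on the boundary, is already in their
paper. An extension to higher dimensions is anticipated, but not carried out, in
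\cite{FL,CHP}. In \cite{FL} the coefficients may depend on $M$. Here they do
not, so both parts of the kernel come from a single integration by parts in $m$,
and crude bounds on the whole space suffice.

Throughout, $W$ is a $d$-dimensional Brownian motion on a filtered probability
space, and $X$ is a continuous adapted solution of
\begin{equation}\label{sde}
dX_t=B(X_t)\,dt+A(X_t)\,dW_t .
\end{equation}
The law $\mu_0$ of $X_0$ is arbitrary. The maps $B:\R^d\to\R^d$ and
$A:\R^d\to\R^{d\times d}$ are always assumed to be bounded and Borel.

Section \ref{sec:main} states the results. Section \ref{sec:pde} proves the
equation under the boundary hypothesis, which is the main theorem of
\cite{CP23}. Section \ref{sec:hyp}, which is independent of Section
\ref{sec:pde}, proves the hypothesis. An elementary Gaussian estimate is checked
in the Appendix.

\section{Main results and notations}\label{sec:main}

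\subsection{Notations}

We write $x=(x^1,\tilde x)\in\R\times\R^{d-1}$ and
$\Delta=\{(m,x)\in\R^{d+1}:m>x^1\}$. The process $V$ starts from $(X^1_0,X_0)$
and lives in $\bar\Delta$. Let $\Sigma=AA^t$, so that $\Sigma^{11}=\|A^1\|^2$,
where $A^1=(A^1_j)_{j\le d}$. With summation over repeated indices,
\[
\LL\Phi(m,x)=B^i(x)\,\partial_{x^i}\Phi(m,x)
+\tfrac12\Sigma^{ij}(x)\,\partial^2_{x^ix^j}\Phi(m,x).
\]
When $V_t$ has a density $p_V(\cdot;t)$, the density of $X_t$ is
$p_X(x;t)=\int p_V(m,x;t)\,dm$. The class $C^k_b$ consists of the $C^k$
functions that are bounded together with their derivatives up to order $k$.

\subsection{Main results}

The boundary hypothesis of \cite{CP23} is the following.

\begin{hyp}\label{hyp}
For every $t>0$, $V_t$ has a density $p_V(\cdot;t)$, the function $p_V$ is
jointly measurable, and:
\begin{enumerate}
\item[(i)] for every $T>0$,
$\displaystyle\int_0^T\!\int_{\R^d}\sup_{u>0}p_V(m,m-u,\tilde x;t)
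\,dm\,d\tilde x\,dt<\infty$;
\item[(ii)] for every $t>0$, the limit
$p_V(m,m,\tilde x;t):=\lim_{u\downarrow0}p_V(m,m-u,\tilde x;t)$ exists for
almost every $(m,\tilde x)$.
\end{enumerate}
\end{hyp}

By Fubini's theorem, two versions of $p_V(\cdot;t)$ that satisfy (ii) have the
same boundary values almost everywhere.

\begin{thm}\label{thm:pde}
Under Hypothesis \ref{hyp}, for all $F\in C^2_b(\R^{d+1})$ and $t\ge0$,
\begin{align}
\E[F(M_t,X_t)]={}&\E[F(X^1_0,X_0)]+\int_0^t\E[\LL F(M_s,X_s)]\,ds\nonumber\\
&+\frac12\int_0^t\E\left[\partial_mF(X^1_s,X_s)\,\|A^1(X_s)\|^2\,
\frac{p_V(X^1_s,X_s;s)}{p_X(X_s;s)}\right]ds.\label{pde}
\end{align}
\end{thm}

Our only tool from stochastic calculus is It\^o's formula, which needs just one
derivative in the variables of finite variation \cite[Chapter IV, \S3]{RY}.
Suppose that $\Phi(s,m,x)$ and its derivatives $\partial_s\Phi$,
$\partial_m\Phi$, $\nabla_x\Phi$, $\nabla_x^2\Phi$ are continuous on
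$[0,t]\times\R^{d+1}$ and bounded on $[0,t]\times\bar\Delta$. Then
\begin{equation}\label{ito}
\E[\Phi(t,V_t)]=\E[\Phi(0,V_0)]+\int_0^t\E[(\partial_s+\LL)\Phi(s,V_s)]\,ds
+\E\int_0^t\partial_m\Phi(s,V_s)\,dM_s .
\end{equation}
Indeed, since $A$ and $B$ are bounded, the stochastic integral is a martingale
and $\E[M_t-M_0]<\infty$. Note that $dM_s$ is carried by $\{s:M_s=X^1_s\}$,
because $M$ is locally constant outside this set. The next theorem computes the
last term of \eqref{ito}.

\begin{thm}\label{thm:dM}
Under Hypothesis \ref{hyp}, for every bounded Borel function $\Psi$ on
$\R^{d+1}$ and every $t\ge0$,
\begin{equation}\label{dM}
\E\int_0^t\Psi(V_s)\,dM_s=\frac12\int_0^t\!\int_{\R^d}\Psi(m,m,\tilde x)\,
\Sigma^{11}(m,\tilde x)\,p_V(m,m,\tilde x;s)\,dm\,d\tilde x\,ds .
\end{equation}
In particular, the left side is an absolutely continuous function of $t$.
\end{thm}

To prove Hypothesis \ref{hyp} itself, we assume that
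\begin{equation}\label{ell}
\Sigma\text{ is Lipschitz, and }\ \xi^t\Sigma(x)\xi\ge c_0\|\xi\|^2\
\text{ for some }c_0>0\text{ and all }x,\xi\in\R^d .
\end{equation}
Given a constant $\lambda>0$, we set, for $z\in\R^n$,
\[
\phi_n(z;t)=\frac{e^{-\|z\|^2/(2\lambda t)}}{(2\pi\lambda t)^{n/2}},
\qquad
G(m,x;t)=\E\big[\phi_{d+1}(m-X^1_0,x-X_0;t)\big].
\]

\begin{thm}\label{thm:hyp}
Assume \eqref{ell}. For every $t>0$, $V_t$ has a density $p_V(\cdot;t)$. It can
be chosen jointly Borel and such that:
\begin{enumerate}
\item[(a)] for each $m$, the map $(x,t)\mapsto p_V(m,x;t)$ is continuous on
$\{x^1\le m\}\times(0,\infty)$;
\item[(b)] for some $\lambda>0$ and every $T>0$, there is $C_T<\infty$ with
$p_V\le C_T\,G$ on $\bar\Delta\times(0,T]$.
\end{enumerate}
Consequently Hypothesis \ref{hyp}, \eqref{pde} and \eqref{dM} hold for every
initial law, and the integrand of the $ds$-integral in \eqref{dM} is continuous
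on $(0,\infty)$.
\end{thm}

\begin{rem}
In \cite{CP23} it is assumed that $B\in C^1_b$, $A\in C^2_b$ and $\Sigma$ is
uniformly elliptic. These conditions imply \eqref{ell}. So the statements above
contain the three theorems and the corollary of \cite[Section 2]{CP23}.
\end{rem}

\section{Proof of Theorems \ref{thm:dM} and \ref{thm:pde}}\label{sec:pde}

\subsection{Proof of Theorem \ref{thm:dM}}

Each side of \eqref{dM} is the integral of $\Psi$ against a finite measure. For
the right side this follows from Hypothesis \ref{hyp}(i). We may therefore take
$\Psi\in C_c^\infty(\R^{d+1})$. Apply \eqref{ito} to
\[
\Phi_\eps(m,x)=\eps\,e^{-(m-x^1)/\eps}\,\Psi(m,x),\qquad 0<\eps\le1 .
\]
We have $|\Phi_\eps|\le\eps\|\Psi\|_\infty$ on $\bar\Delta$, and
$\partial_m\Phi_\eps=-\Psi+\eps\,\partial_m\Psi$ on $\{m=x^1\}$. Moreover
\[
\LL\Phi_\eps=e^{-(m-x^1)/\eps}\Big(\frac{\Sigma^{11}\Psi}{2\eps}+R_\eps\Big),
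\qquad R_\eps=B^1\Psi+\Sigma^{1j}\partial_{x^j}\Psi+\eps\LL\Psi .
\]
The functions $R_\eps$ are uniformly bounded. For $s>0$ we have $M_s>X^1_s$
almost surely, since $V_s$ has a density. So the contribution of $R_\eps$ to
\eqref{ito} tends to $0$ with $\eps$, and we are left with
\begin{align*}
\E\int_0^t\Psi(V_s)\,dM_s
&=\lim_{\eps\to0}\frac1{2\eps}\int_0^t
\E\Big[e^{-(M_s-X^1_s)/\eps}\,\Sigma^{11}(X_s)\Psi(V_s)\Big]ds\\
&=\lim_{\eps\to0}\frac12\int_0^t\!\int_{\R^d}\int_0^\infty
e^{-u}\,(\Sigma^{11}\Psi\,p_V)(m,m-\eps u,\tilde x;s)\,du\,dm\,d\tilde x\,ds,
\end{align*}
where we have put $x^1=m-\eps u$. The last integrand is dominated by Hypothesis
\ref{hyp}(i) and converges by Hypothesis \ref{hyp}(ii). Since
$\int_0^\infty e^{-u}du=1$, this gives \eqref{dM} when $\Sigma^{11}$ is
continuous, as it is in \cite{CP23} and under \eqref{ell}.

If $\Sigma^{11}$ is only bounded and Borel, the limit is the same. Indeed,
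translations are continuous in $L^1_{\rm loc}$, so for each $u$ the factor
$\Sigma^{11}(m-\eps u,\tilde x)$ converges to $\Sigma^{11}(m,\tilde x)$ locally
in measure. This is enough for dominated convergence. \qed

\subsection{Proof of Theorem \ref{thm:pde}}

Apply \eqref{ito} to $F$, and \eqref{dM} to $\Psi=\partial_mF$. This gives
\eqref{pde} with its last expectation replaced by
\[
\int_{\R^d}\partial_mF(x^1,x)\,\Sigma^{11}(x)\,p_V(x^1,x;s)\,dx .
\]
That expectation is the same integral taken over $\{p_X(\cdot;s)>0\}$. So it
remains to see that, for almost every $s$, $p_V(x^1,x;s)=0$ almost everywhere on
$N=\{p_X(\cdot;s)=0\}$.

For almost every $s$, Hypothesis \ref{hyp} gives
$p_V(x^1,x^1-u,\tilde x;s)\to p_V(x^1,x;s)$ in $L^1(dx)$ as $u\downarrow0$. By
continuity of translations, $p_V(x^1+u,x;s)$ has the same limit in $L^1(dx)$.
But $\int_Np_V(x^1+u,x;s)\,dx=0$ for almost every $u>0$, since its integral in
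$u$ is $\int_Np_X(x;s)\,dx=0$. Letting $u\downarrow0$ along such values ends the
proof. \qed

\section{Case of a uniformly elliptic matrix: proof of Theorem
\ref{thm:hyp}}\label{sec:hyp}

In this section we assume \eqref{ell}. We first derive an integral equation for
the law of $V_t$, and then solve it by a series. The letters $(b,a)$ denote a
starting point and $(m,x)$ an end point.

\subsection{Integral representation of the law}

Let $g^x_r$ be the centred Gaussian density on $\R^d$ with covariance
$r\Sigma(x)$, and let $e_1=(1,0,\dots,0)$. The vector
$\eta(x)=\Sigma(x)e_1/\Sigma^{11}(x)$ is bounded, and its first coordinate is
$1$. For all $r>0$, $m\in\R$ and $x,a\in\R^d$, set
\begin{equation}\label{k}
k_r(m,x;a)=g^x_r(x-a)-g^x_r(x^*-a),\qquad x^*=x+2(m-x^1)\eta(x).
\end{equation}
This is the formula of the method of images for the half-space $\{x^1<m\}$, with
the covariance frozen at the end point $x$. Since
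$\Sigma^{-1}\eta=e_1/\Sigma^{11}$, expanding the quadratic form in the second
Gaussian gives
\begin{equation}\label{kprod}
k_r(m,x;a)=g^x_r(x-a)\left[1-\exp\Big(-\frac{2(m-x^1)(m-a^1)}{r\,\Sigma^{11}(x)}
\Big)\right].
\end{equation}
Let $h_r=(\LL_a-\partial_r)k_r$, where $\LL_a$ is $\LL$ acting on the variable
$a$. As functions of $(r,a)$, both terms of \eqref{k} solve the heat equation
with constant matrix $\Sigma(x)$. Hence
\begin{equation}\label{h}
h_r(m,x;a)=\tfrac12\big(\Sigma^{ij}(a)-\Sigma^{ij}(x)\big)
\partial^2_{a^ia^j}k_r(m,x;a)+B^i(a)\,\partial_{a^i}k_r(m,x;a).
\end{equation}
By \eqref{kprod}, $k_r$ vanishes when $m=a^1$. When $m=x^1$ it vanishes
identically in $(r,a)$. Thus
\begin{equation}\label{zero}
k_r(a^1,x;a)=0,\qquad k_r(x^1,x;a)=h_r(x^1,x;a)=0 .
\end{equation}
The following estimate, proved in the Appendix, fixes the constant $\lambda$ in
$\phi_n$ and $G$.

\begin{lem}\label{lem:gauss}
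There are $K,\lambda>0$ such that, for $r>0$, $a^1\le b\le m$ and $x^1\le m$,
\begin{align*}
\big(|k_r|+\sqrt r\,|h_r|\big)(m,x;a)&\le K\phi_d(x-a;r),\\
\big(|\partial_mk_r|+\sqrt r\,|\partial_mh_r|\big)(m,x;a)
&\le K\phi_{d+1}(m-b,x-a;r).
\end{align*}
\end{lem}

For $(m,x)$ and $(b,a)$ in $\bar\Delta$, define
\begin{align*}
p_0(m,x;t)&=\E\big[\1_{\{X^1_0<m\}}\,\partial_mk_t(m,x;X_0)\big],\\
H_rF(b,a)&=\int_{x^1<b}h_r(b,x;a)F(b,x)\,dx
+\int_{m>b\vee x^1}\partial_mh_r(m,x;a)F(m,x)\,dm\,dx .
\end{align*}
Lemma \ref{lem:gauss} gives, on $\bar\Delta$,
\begin{equation}\label{first}
|p_0|\le KG,\qquad |H_rF|\le 2Kr^{-1/2}\|F\|_\infty .
\end{equation}

\begin{pro}\label{pro:duhamel}
For all $F\in C_c^\infty(\R^{d+1})$ and $t>0$,
\begin{equation}\label{duhamel}
\E[F(V_t)]=\int_\Delta F(m,x)\,p_0(m,x;t)\,dm\,dx
+\int_0^t\E[H_{t-s}F(V_s)]\,ds .
\end{equation}
\end{pro}

\begin{proof}
For $r>0$ and $(b,a)\in\R^{d+1}$, let
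\[
U_r(b,a)=-\int_b^\infty J_r(m,a)\,dm,\qquad
J_r(m,a)=\int_{x^1<m}k_r(m,x;a)\,\partial_mF(m,x)\,dx .
\]
Since $F$ has compact support, we can differentiate in $(r,a)$ under the
integrals. So $U$ is $C^1$ in $(r,b)$ and $C^2$ in $a$. For $r$ in a compact
subset of $(0,\infty)$, $U$ and these derivatives are jointly continuous and
bounded. We need three properties of $U$.

(i) If $b=a^1$, then $\partial_bU_r(b,a)=J_r(a^1,a)=0$, by \eqref{zero}.

(ii) For fixed $x$, integrate by parts in $m$ over $(b\vee x^1,\infty)$. By
\eqref{zero} there is no boundary term when $x^1\ge b$, so
\[
U_r(b,a)=\int_{x^1<b}k_r(b,x;a)F(b,x)\,dx
+\int_{m>b\vee x^1}\partial_mk_r(m,x;a)F(m,x)\,dm\,dx .
\]
The first term vanishes when $b=a^1$, and therefore
$\E[U_t(V_0)]=\int_\Delta F\,p_0(\cdot;t)$. The same integration by parts, with
$h_r$ in place of $k_r$, gives $(\LL_a-\partial_r)U_r=H_rF$ on $\bar\Delta$.

(iii) As $r\to0$, $U_r\to F$ pointwise and boundedly on $\bar\Delta$. To see
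this, fix $m>a^1$ and put $x=a+\sqrt r\,z$ in $J_r(m,a)$. Then $g^x_r(x-a)\,dx$
becomes $g_1^{a+\sqrt rz}(z)\,dz$. This density tends to $g^a_1(z)$ and is
dominated by a fixed Gaussian function. On the domain of integration the bracket
in \eqref{kprod} lies in $[0,1]$, and it tends to $1$ for each $z$. Hence
$J_r(m,a)\to\partial_mF(m,a)$. Also
$|J_r(m,a)|\le K\sup_x|\partial_mF(m,x)|$, which is integrable in $m$. The claim
follows.

Now apply \eqref{ito} to $\Phi(s,\cdot)=U_{t+\eps-s}$, with $\eps>0$. By (i) the
$dM$ term vanishes, so by (ii)
\[
\E[U_\eps(V_t)]=\E[U_{t+\eps}(V_0)]+\int_0^t\E[H_{t+\eps-s}F(V_s)]\,ds .
\]
Let $\eps\to0$. Both $U_r$ and $H_rF$ are continuous in $r>0$. So (ii), (iii),
\eqref{first} and dominated convergence give \eqref{duhamel}.
\end{proof}

\subsection{Expansion of the density}

For a function $q$ on $\bar\Delta\times(0,\infty)$ and $(m,x)\in\bar\Delta$, let
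\begin{align}
\II[q](m,x;t)=\int_0^t\Big\{&\int_{a^1<m}q(m,a;s)\,h_{t-s}(m,x;a)\,da\nonumber\\
&+\int_{a^1<b<m}q(b,a;s)\,\partial_mh_{t-s}(m,x;a)\,db\,da\Big\}\,ds .\label{I}
\end{align}
We call $q$ \emph{regular} if it is Borel and, for each $m$, continuous in
$(x,t)$ on $\{x^1\le m\}\times(0,\infty)$.

\begin{lem}\label{lem:iter}
Let $n\ge0$. If $q$ is regular and $|q|\le t^{n/2}G$, then $\II[q]$ is regular
and
\[
|\II[q]|\le 2K\beta_n\,t^{(n+1)/2}\,G,\qquad\text{where }\
\beta_n=\int_0^1\frac{\theta^{(n-1)/2}}{\sqrt{1-\theta}}\,d\theta .
\]
\end{lem}

\begin{proof}
Let $0<s<t$. The semigroup property of Gaussian densities and the inequality
$\phi_1(\cdot;s)\le\sqrt{t/s}\,\phi_1(\cdot;t)$ give
\begin{align*}
\int_{\R^d}G(m,a;s)\,\phi_d(x-a;t-s)\,da
&=\E\big[\phi_1(m-X^1_0;s)\,\phi_d(x-X_0;t)\big]\\
&\le\sqrt{t/s}\;G(m,x;t),\\
\int_{\R^{d+1}}G(b,a;s)\,\phi_{d+1}(m-b,x-a;t-s)\,db\,da&=G(m,x;t).
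\end{align*}
Put $s=\theta t$ in \eqref{I}, so that
$\II[q]=\int_0^1Q_\theta\,d\theta$, where $Q_\theta$ is $t$ times the expression
in braces. By Lemma \ref{lem:gauss} and the two relations above,
\begin{equation}\label{Q}
|Q_\theta(m,x;t)|\le 2K\,t^{(n+1)/2}\,
\frac{\theta^{(n-1)/2}}{\sqrt{1-\theta}}\,G(m,x;t).
\end{equation}
This proves the bound, and $\II[q]$ is Borel by Fubini's theorem.

Fix $m$ and $\theta\in(0,1)$. The two integrands in $Q_\theta$ are continuous in
$(x,t)$, and their domains do not depend on $(x,t)$. Locally uniformly in
$(x,t)$, the factor $q(\cdot;\theta t)$ is bounded and the kernels are dominated
by a fixed Gaussian function. So $Q_\theta$ is continuous in $(x,t)$. Since
$G\le(2\pi\lambda t)^{-(d+1)/2}$, \eqref{Q} and dominated convergence show that
$\II[q]$ is continuous in $(x,t)$ as well.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:hyp}}

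The function $p_0$ is regular by dominated convergence, and $|p_0|\le KG$. Set
$p_{n+1}=\II[p_n]$. By Lemma \ref{lem:iter}, $p_n$ is regular and
$|p_n|\le K_nt^{n/2}G$, with $K_0=K$ and $K_{n+1}=2K\beta_nK_n$. Since
$\beta_n\to0$, the ratio test gives $C_T:=\sum_nK_nT^{n/2}<\infty$ for all $T$.
Hence $p=\sum_np_n$ is regular, $|p|\le C_TG$ for $t\le T$, and
$p=p_0+\II[p]$.

We now identify $p$ with the density. By Fubini's theorem,
\[
\int_\Delta F\;\II[p](\cdot;t)=\int_0^t\!\int_\Delta p(\cdot;s)\,H_{t-s}F\;ds .
\]
Let $\nu_t$ be the law of $V_t$ minus $p(m,x;t)\,dm\,dx$, a signed measure on
$\bar\Delta$. By Proposition \ref{pro:duhamel},
\[
\nu_t(F)=\int_0^t\nu_s(H_{t-s}F)\,ds,\qquad F\in C_c^\infty(\R^{d+1}).
\]
For $\kappa>0$ let $S=\sup_{0<t\le T}e^{-\kappa t}\|\nu_t\|_{TV}$, which is at
most $1+C_T$. Take the supremum over $\|F\|_\infty\le1$ and use \eqref{first}:
\[
S\le 2KS\int_0^\infty r^{-1/2}e^{-\kappa r}\,dr=2K\sqrt{\pi/\kappa}\;S .
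\]
For large $\kappa$ this forces $S=0$. So $p(\cdot;t)$ is a density of $V_t$ for
every $t>0$, and the nonnegative version $p_V=\max(p,0)$ satisfies (a) and (b).

Property (a) gives Hypothesis \ref{hyp}(ii). By (b), for $t\le T$,
\begin{equation}\label{sup}
\sup_{u\ge0}p_V(m,m-u,\tilde x;t)\le\frac{C_T}{\sqrt{2\pi\lambda t}}\,
\E\big[\phi_d(m-X^1_0,\tilde x-\tilde X_0;t)\big].
\end{equation}
The integral of the right side in $(m,\tilde x)$ is $C_T(2\pi\lambda t)^{-1/2}$,
which is integrable on $(0,T)$. This is Hypothesis \ref{hyp}(i). Finally, for
$t\in[T/2,T]$ the right side of \eqref{sup} is at most $2^{(d+1)/2}$ times its
value at $t=T$. So (a) and dominated convergence show that the integrand in
\eqref{dM} is continuous in $s>0$. \qed

\section{Conclusion}

The weak equation \eqref{pde} follows from It\^o's formula and the boundary
hypothesis alone. The hypothesis holds in every dimension when the drift is
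bounded and $AA^t$ is bounded, Lipschitz and uniformly elliptic. It can
therefore be removed from the main theorem of \cite{CP23}. We have not addressed
uniqueness for \eqref{pde}, which is studied in \cite{CHP} when $A$ is the
identity.

\appendix
\section{Tools: proof of Lemma \ref{lem:gauss}}

The positive constants $C$ and $c$ depend only on $d$, $A$ and $B$, and may
change from line to line. The eigenvalues of $\Sigma(x)$ lie in a fixed compact
subset of $(0,\infty)$, and $g^x_r(z)=r^{-d/2}g^x_1(z/\sqrt r)$. Hence
\begin{equation}\label{dg}
\|\nabla^jg^x_r(z)\|\le Cr^{-(d+j)/2}e^{-c\|z\|^2/r},\qquad 0\le j\le3 .
\end{equation}
Let $a^1\le b\le m$ and $x^1\le m$. The first coordinate of $x^*-a$ is
$(m-x^1)+(m-a^1)$, a sum of two nonnegative terms. So $m-x^1$ and $m-b$ both lie
in $[0,\|x^*-a\|]$. Since $x-a=x^*-a-2(m-x^1)\eta(x)$, we get
\[
\|x-a\|\le\rho:=\|(m-b,x-a)\|\le C\|x^*-a\| .
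\]
By \eqref{k}, $\partial_mk_r=-2\eta(x)\cdot\nabla g^x_r(x^*-a)$. Thus \eqref{dg}
gives, for $0\le j\le2$,
\[
\|\nabla_a^jk_r\|\le Cr^{-(d+j)/2}e^{-c\|x-a\|^2/r},\qquad
\|\nabla_a^j\partial_mk_r\|\le Cr^{-(d+1+j)/2}e^{-c\rho^2/r}.
\]
The case $j=0$ gives the bounds on $k_r$ and $\partial_mk_r$. The coefficients
in \eqref{h} do not depend on $m$, and $\|\Sigma(a)-\Sigma(x)\|\le C\|x-a\|$. So
$\sqrt r\,|h_r|$ and $\sqrt r\,|\partial_mh_r|$ satisfy the same two bounds with
$j=0$, up to a factor $C(1+\|x-a\|/\sqrt r)$. This factor is absorbed by
decreasing $c$. It remains to take $\lambda=1/(2c)$ and $K$ large enough. \qed

\begin{thebibliography}{9}

\bibitem{BP} R.~F. Bass and E.~A. Perkins (2009). A new technique for proving
uniqueness for martingale problems. \emph{Ast\'erisque} \textbf{327}.
arXiv:0710.0860.

\bibitem{CHP} L. Coutin, L. Huang and M. Pontier (2025). Weak uniqueness for the
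PDE governing the joint law of a diffusion and its running supremum.
arXiv:2501.10038.

\bibitem{CP19} L. Coutin and M. Pontier (2019). Existence and regularity of law
density of a pair (diffusion, first component running maximum).
\emph{Statist. Probab. Lett.} \textbf{153}.

\bibitem{CP23} L. Coutin and M. Pontier (2023). PDE for the joint law of the
pair of a continuous diffusion and its running maximum.
\emph{Adv. Appl. Probab.} \textbf{55}. arXiv:2301.02442.

\bibitem{FPZ} M. Forde, A. Pogudin and H. Zhang (2013). Hitting times,
occupation times, trivariate laws and the forward Kolmogorov equation for a
one-dimensional diffusion with memory. \emph{Adv. Appl. Probab.} \textbf{45},
860--875.

\bibitem{Fr} A. Friedman (1964). \emph{Partial Differential Equations of
Parabolic Type}. Prentice-Hall.

\bibitem{FL} N. Frikha and L. Li (2020). Weak uniqueness and density estimates
for SDEs with coefficients depending on some path-functionals.
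\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{56}. arXiv:1707.01295.

\bibitem{HMR} B. Hambly, M. Mariapragassam and C. Reisinger (2016). A forward
equation for barrier options under the Brunick \& Shreve Markovian projection.
\emph{Quant. Finance} \textbf{16}. arXiv:1411.3618.

\bibitem{RY} D. Revuz and M. Yor (1999). \emph{Continuous Martingales and
Brownian Motion}, 3rd edn. Springer.

\end{thebibliography}

\end{document}
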